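# Gaussian winding with logarithmically growing variance for loop-erased walks on critical Ising clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study loop-erased random walk (LERW) on a square lattice whose forbidden sites are the minus spins of the Ising model at temperature $T\le T_c$. Simulations by Cheraghalizadeh and Najafi suggest that the winding angle at $T_c$ is Gaussian, with variance logarithmic in the distance $R$. We prove that, outside a set of hosts of polynomially small probability, the variance in a fixed host is at least $c\log R$, with $c>0$ independent of $T$. In these hosts the winding obeys central and local limit theorems with error $O(1/\sqrt{\log R})$. No scaling limit of the walk is assumed. The main ingredient is a crossing estimate for the conductance of Ising clusters. We also show that Gaussian winding with logarithmic variance does not imply Schramm–Loewner evolution (SLE).

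## I. Introduction

Forbidden regions can change the laws of diffusion, especially when the accessible region is fractal. LERW is a natural model for this question. On the square lattice it converges to SLE$_2$ [1], and its winding angle has variance asymptotic to $2\log R$ [2]. Convergence to SLE$_2$ holds on planar graphs whose random walk converges to Brownian motion [3]. Berestycki, Laslier and Ray obtained Gaussian winding fluctuations from this hypothesis and a uniform crossing estimate [4]. Ray and Yu extended their result to random hosts, including supercritical percolation [5].

Critical hosts have holes of every size and fall outside these theorems. LERW on critical Bernoulli clusters has been simulated [6], and a scaling limit for simple random walk on such clusters was recently constructed [7]. Critical Ising spin clusters have a different geometry, that of the CLE$_3$ carpet [8]. To our knowledge, no limit theorem is known for LERW on them.

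Cheraghalizadeh and Najafi [9] simulated this model. At $T_c$ they found the end-to-end exponent $\nu=0.807\pm0.002$ and a Gaussian winding angle with variance about $1.89\log R$. They took the latter as evidence of SLE. Here we prove a Gaussian law for individual hosts and a logarithmic lower bound on its variance, at $T_c$ and below. We do not determine $\nu$ or prove a matching upper bound.

Section II describes the model and the tools. Section III contains the theorem and its proof, ending with the critical and off-critical cases. We close with a discussion of the winding test.

## II. The construction of the problem

Let $\|\cdot\|$ be the sup norm, $\Lambda_r=[-r,r]^2$, and $o$ the origin. Let $\mu_T$ be the plus state of the zero-field nearest-neighbour Ising model on $\mathbb Z^2$, with $0<T\le T_c$. Plus sites, and paths made of them, are called *active*.

Let $\mathcal C_R$ be the event that an active path joins $o$ to $\partial\Lambda_R$. On this event, merge the active sites of $\partial\Lambda_R$ into one vertex $\partial$. The *host* $G$ is the component of $o$ in the resulting active graph in $\Lambda_R$. The path $\gamma$ is the loop erasure of simple random walk on $G$ from $o$ to $\partial$. Its law in a fixed host is $P_G$.

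Let $\theta$ be the angle swept by $\gamma$ around $o^*=(\frac12,\frac12)$. For an oriented edge $e$, let $\alpha(e)\in\{0,\pm1\}$ be its signed crossing of the horizontal half-line to the right of $o^*$. For a path $\pi$ put $W(\pi)=\sum_{e\in\pi}\alpha(e)$. Writing $W=W(\gamma)$, we have $|\theta-2\pi W|<2\pi$.

We draw $G$ in an annulus around $o^*$, with $o$ on the inner boundary and $\partial$ on the outer boundary. The universal cover is a strip. The lifts $o_j$ and $\partial_j$ lie in order along its two sides.

### A. Technical details

Constants $c,C>0$ may change from line to line. They do not depend on $R$, and depend on $T$ only when indicated.

**Spanning trees** [10]. The path $\gamma$ has the law of the path between $o$ and $\partial$ in a uniform spanning tree, so it can be explored from either end. Given an initial segment, the remainder is the loop erasure of a walk conditioned to avoid that segment. We also use Kirchhoff's formula: for a network walk between two vertices, and for its loop erasure, the expected signed number of traversals of an edge is the unit current through it.

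**The Ising model** [11]. We use lattice symmetry, the FKG inequality, the Markov property and monotonicity in boundary conditions. Spins can be sampled from the FK model by giving finite clusters independent fair signs and the infinite cluster the sign $+$. For $T\le T_c$ this FK measure dominates the critical one.

At criticality, FK crossing probabilities of rectangles of fixed shape are bounded away from $0$ and $1$, uniformly in size and boundary conditions [12]. Thus open and dual circuits occur with probability at least $c$ in annuli of fixed shape. It follows that the one-arm probability at distance $n$ is at most $Cn^{-\varepsilon}$ for some $\varepsilon\in(0,1)$. We obtain two facts, uniformly in $T\le T_c$.

- **(I1)** With probability at least $c$, an active circuit in $\Lambda_{2r}\setminus\Lambda_r$ surrounds $o$.
- **(I2)** With probability at least $c$, an active path of length at most $Cn^{2-\varepsilon}$ joins $\Lambda_n$ to $\partial\Lambda_{2n}$.

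For (I2), apply Markov's inequality to the number of sites of $\Lambda_{2n}$ with a critical FK arm of length $n/2$. In both facts, the FK path has sign $+$ with probability at least $1/2$.

**Conductances.** For a family $\Gamma$ of active paths, $\operatorname{Mod}\Gamma$ is the minimum of $\|\rho\|_2^2$ over edge weights $\rho\ge0$ that give every path of $\Gamma$ length at least $1$. It is monotone and subadditive in $\Gamma$. For every $\rho$, some path of a nonempty $\Gamma$ has
$$\rho\text{-length}\le\|\rho\|_2/\sqrt{\operatorname{Mod}\Gamma}.\tag{1}$$

Let $\operatorname{cap}(x,s)$ be the modulus of the active paths from $x+\Lambda_s$ to $x+\partial\Lambda_{2s}$. It equals the energy $\|\nabla\varphi_x\|_2^2$ of the equilibrium potential $\varphi_x$, which is $1$ on $x+\Lambda_s$ and $0$ at distance at least $2s$ from $x$. For a set $X$ of centres, put $\varphi_X=\max_{x\in X}\varphi_x$ and $\rho_X=\max_{x\in X}|\nabla\varphi_x|$. Then
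$$\|\nabla\varphi_X\|_2^2\le\|\rho_X\|_2^2\le\sum_{x\in X}\operatorname{cap}(x,s).\tag{2}$$

Let $b(s)$ be the mean of $\operatorname{cap}(o,s)$ with plus boundary conditions outside $\Lambda_{4s}$. No other boundary condition gives a larger mean. Conditioning on the outermost active circuit in $\Lambda_{4s}\setminus\Lambda_{2s}$ and using (I1) gives
$$c\,b(s)\le E_{\mu_T}\operatorname{cap}(o,s)\le b(s).\tag{3}$$

## III. Measures and results

Let $\bar W$ and $\sigma^2$ be the mean and variance of $W$ under $P_G$. Let $\Phi$ be the standard normal distribution function.

**Theorem 1.** *There are absolute constants $c,C>0$ with the following property. For every $0<T\le T_c$ there is $C_T$ such that, for all $R\ge2$, with $\mu_T(\cdot\mid\mathcal C_R)$-probability at least $1-C_TR^{-c}$,*
$$\sigma^2\ge c\log R,\tag{4}$$
$$\sup_{t}\left|P_G\!\left(\frac{\theta-2\pi\bar W}{2\pi\sigma}\le t\right)-\Phi(t)\right|\le\frac{C}{\sqrt{\log R}},\tag{5}$$
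$$\sup_{k\in\mathbb Z}\left|\sigma P_G(W=k)-\Phi'\!\left(\frac{k-\bar W}{\sigma}\right)\right|\le\frac{C}{\sqrt{\log R}}.\tag{6}$$

In particular, the variance of $\theta$ over both walks and hosts is at least $c\log R$ for large $R$.

### A. The shape of the distribution

We first reduce (5) and (6) to (4). The next statement belongs to the theory of total positivity and twisted Laplacians on annuli [13], and we do not claim it as new. We include a direct proof.

**Proposition 2.** *In every host, $W$ has the law of an integer plus a sum of independent Bernoulli variables.*

*Proof.* Define
$$(\Delta_zu)(x)=\sum_{e=(x,y)}\bigl(u(x)-z^{\alpha(e)}u(y)\bigr).$$
The path expansion of a cofactor shows that the minor with row $\partial$ and column $o$ deleted equals, up to sign,
$$\sum_{\pi}z^{W(\pi)}\det\Delta_z[G\setminus\pi].$$
The sum is over simple paths from $o$ to $\partial$. No cycle avoiding $\pi$ winds around the annulus, so the last determinant is independent of $z$. It counts the spanning trees containing $\pi$. The minor is therefore a nonzero multiple of $E_Gz^W$.

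Suppose it vanishes at $z\ne0$. Then there is a nonzero function $u$ on the strip that is multiplied by $z$ under the period shift, vanishes at every $o_j$, and is harmonic except at the $\partial_j$.

While $o$ has a neighbour other than $\partial$ where $u=0$, contract the connecting edge and discard loops. This preserves the stated properties. At the end, $o$ has a neighbour where $u\ne0$. Otherwise $o$ is adjacent to $\partial$ and $u(\partial)=0$. The lifts of that edge would cut the strip into finite pieces, and the maximum principle would give $u\equiv0$.

Choose $\phi$ so that $v=\operatorname{Re}(e^{i\phi}u)$ vanishes only where $u$ does. Each $o_j$ then has neighbours of both signs. Consider a rectangle consisting of $N$ periods of the strip. By the maximum principle, there is a path from $o_j$ on which, after its first vertex, $v$ has sign $(-1)^j$, and which reaches some $\partial_i$ or an end of the rectangle.

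Consecutive paths are disjoint, so their endpoints are strictly ordered. Only boundedly many edges cross the ends of the rectangle. Hence the sequence $v(\partial_i)$ has at least $N-O(1)$ sign changes in the rectangle. But this sequence is the real part of a geometric sequence with ratio $z$, so it has at most $N|\arg z|/\pi+1$ sign changes. Letting $N\to\infty$ gives $z<0$.

Thus $E_Gz^W=z^k\prod_i(1-p_i+p_iz)$ with $p_i\in(0,1)$. ∎

For Bernoulli sums, the central and local normal approximations in the form (5) and (6) have error at most $C/\sigma$, with an absolute $C$ [14]. Replacing $2\pi W$ by $\theta$ adds another $C/\sigma$. It remains to prove (4).

### B. Conductances of the host

An *$s$-domino* is a $2s\times s$ or $s\times2s$ rectangle with corners in $s\mathbb Z^2$. Its *conductance* is the modulus of the active paths that cross it lengthwise.

**Proposition 3.** *For each $T\le T_c$ there are a set $\mathcal S$ of powers of two and numbers $a_s>0$, $s\in\mathcal S$, such that:*

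1. *$\mathcal S$ has at least $c\log R-C$ elements below $R$, for every $R$;*
2. *an $s$-domino has conductance at least $a_s$ with probability at least $c$;*
3. *$b(s)\le Ca_s$.*

The first step follows the subadditivity arguments for deterministic carpets [15]. A crossing estimate for resistances in a different random medium appears in [16].

*Proof.* All scales are powers of two.

**Step 1: choice of scales.** Let $n=Ds$ with $D\ge2$. A path from $\Lambda_n$ to $\partial\Lambda_{2n}$ crosses $D/2$ shells of width $2s$. It therefore has $\rho_X$-length at least $D/2$ for $X=s\mathbb Z^2\cap\Lambda_{2n}$. By (2),
$$\operatorname{cap}(o,n)\le4D^{-2}\sum_{x\in X}\operatorname{cap}(x,s).\tag{7}$$
With (3), this gives $b(n)\le Cb(s)$. Also $b(n)\ge cn^{\varepsilon-2}$ by (I2).

Put $\chi=2-\varepsilon/2$. Call $n$ a *record* if $n^\chi b(n)\ge s^\chi b(s)$ for all $s\le n$. The sequence $n^\chi b(n)$ is at least $cn^{\varepsilon/2}$, and it grows by at most a constant factor when $n$ doubles. Hence there are at least $c\log R-C$ records below $R$. At a record,
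$$b(n/D)\le D^\chi b(n).\tag{8}$$

**Step 2: moments.** Fix $p>2$ with $2-2/p>\chi$. Let $b_p(n)$ be the $L^p$ norm of $\operatorname{cap}(o,n)$ with plus boundary conditions outside $\Lambda_{4n}$.

Split $X$ into 100 classes in which the boxes $x+\Lambda_{4s}$ are disjoint and nonadjacent. Within a class, imposing plus spins outside these boxes increases the variables stochastically and makes them independent. Rosenthal's inequality for independent $Y_i\ge0$ states that
$$\Bigl\|\sum Y_i\Bigr\|_p\le C_p\Bigl[\sum EY_i+\Bigl(\sum EY_i^p\Bigr)^{1/p}\Bigr].$$
Applied to (7), it gives
$$b_p(n)\le C_p\bigl[b(n/D)+D^{-2+2/p}\,b_p(n/D)\bigr].$$
Fix $D$ with $C_pD^{\chi-2+2/p}\le\frac12$ and iterate. The final term is controlled by the trivial bound $b_p(s)\le Cb(s)$ for $s<D$. Using (8), we obtain at every record
$$b_p(n)\le Cb(n).\tag{9}$$

**Step 3: discarding rough paths.** Let $n$ be a record. Let $\Gamma$ be the family of simple active paths in $\Lambda_{2n}$ from $\Lambda_n$ to $\partial\Lambda_{2n}$, so that $\operatorname{Mod}\Gamma=\operatorname{cap}(o,n)$.

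Call a path *rough* if, for some $j\ge0$ with $2^j\le n$, it contains $N_08^j$ edge-disjoint subpaths of diameter at least $4n2^{-j}$. Use $\rho_X$ at scale $s=n2^{-j}$. By (2) and (8), the expected modulus of the rough paths is at most
$$C\sum_{j\ge0}(N_08^j)^{-2}\,4^j\,2^{\chi j}\,b(n)\le CN_0^{-2}b(n).$$
By (3), we can fix $N_0$ so that the remaining paths have expected modulus at least $cb(n)$.

After rescaling by $1/n$, each remaining path can be cut into at most $C\delta^{-3}$ arcs of diameter at most $\delta$, for every $\delta<1$. Below the lattice spacing this holds because the path has at most $Cn^2$ edges. By the compactness criterion of Aizenman and Burchard [17], these paths lie in a compact set $\mathcal K$ of nonconstant curves, independent of $n$ and $T$.

**Step 4: finding a long rectangle.** Every nonconstant curve has a subarc whose horizontal and vertical widths differ, or whose two diagonal widths differ.

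To see this, suppose not. Let $w>0$ be the horizontal width of the curve, and take a minimal subarc of horizontal width $w$. Its vertical width is also $w$. The part between its lowest and highest points again has horizontal width $w$, so by minimality it is the whole subarc. Its endpoints are therefore opposite corners of its bounding square. Equality of the diagonal widths forces it to visit the other two corners. This contradicts minimality.

Consequently each curve of $\mathcal K$, together with all nearby curves, crosses lengthwise some rectangle that is strictly longer than wide. The rectangle has sides parallel to the axes or to the diagonals, and can be taken inside $\Lambda_{10}$. By compactness, finitely many rectangles $Q_i$ suffice.

For some $i$, the paths of $\Gamma$ that cross $nQ_i$ have expected modulus at least $cb(n)$. Their modulus is at most $\operatorname{cap}(o,n)$. By (9) and the Paley–Zygmund inequality, the lengthwise crossings of $nQ_i$ have modulus at least $cb(n)$ with probability at least $c$.

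**Step 5: gluing.** Since $Q_i$ is strictly longer than wide, crossings of overlapping translates can be linked by crossings of copies rotated through $\pi/2$. In the diagonal case we form a zigzag of such chains. For large $n$, a bounded number $k$ of lattice copies of $nQ_i$ thus suffices to force a lengthwise crossing of a $64n$-domino.

If each of these $k$ families has modulus at least $q$, then (1) shows that the domino has conductance at least $q/k^2$. By FKG, this happens with probability at least $c$ for $q=cb(n)$. Take $\mathcal S$ to consist of the numbers $64n$ for large records $n$, and put $a_{64n}=cb(n)$. Property 3 follows from $b(64n)\le Cb(n)$. ∎

### C. Winding in a regular annulus

In this subsection the host is fixed and lengths are measured in units of $s$. Given $K_0\le K_1$ and a large integer $L$, call $s$ *regular* if $\Lambda_{L+10}$ lies in the original box and, for some $a>0$:

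- **(R1)** every $s$-domino in $\{10<\|y\|<L+10\}$ has conductance at least $a$;
- **(R2)** at grid points with $15\le\|x\|\le L+5$ we have $\operatorname{cap}(x,s)\le K_1a$, and $\operatorname{cap}(x,s)\le K_0a$ if also $\|x\|\le50$.

**Proposition 4.** *For each $K_0$ there is $L$ such that, for each $K_1$, a host with $N$ disjoint regular annuli satisfies $\sigma^2\ge c(K_0,K_1)N$.*

Constants in this subsection may depend on $K_1$ and $L$, except in Lemma 7. We orient $\gamma$ from $\partial$ to $o$, and label lifts so that a path from $\partial_0$ with $W=j$ ends at $o_j$.

**Nets.** Let $Z\subset\{20\le\|y\|\le L\}$ be connected. Let $B$ be the union of the grid squares meeting $Z$ and their eight neighbours. A *net* for $Z$ is a union of active lengthwise crossings, one for each domino in $B$.

Horizontal and vertical crossings of a square meet. A net is therefore connected and contains a circuit around each square meeting $Z$. In particular, a path starting in $Z$ meets the net before moving farther than distance $2$. By (1) and (R1), for every $\rho$ there is a net with total $\rho$-length at most
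$$n_Z\,\|\rho1_B\|_2/\sqrt a,\tag{10}$$
where $n_Z$ is the number of dominoes in $B$.

**Lemma 5.** *Suppose $G$ has a vertex in $Z$, and $u\ge0$ is superharmonic at the vertices within distance $5$ of $Z$. There is a net $\mathcal N\subset G$ such that $u\ge c\max_{\mathcal N}u$ on $G\cap Z$. If $u$ is harmonic there, its values on $G\cap Z$ are comparable.*

*Proof.* By adding a constant that later tends to zero, assume $u>0$. Let $\varphi=\varphi_X$, where $X$ is the set of grid points of $B$. As in Moser's logarithmic estimate,
$$0\le\sum_e\nabla u\,\nabla(\varphi^2/u)=\|\nabla\varphi\|_2^2-\sum_{e=(x,y)}u(x)u(y)\bigl(\nabla(\varphi/u)\bigr)^2 .$$
On $B$ we have $\varphi=1$, and the last summand is at least $(\nabla\log u)^2$. By (2), (R2) and (10), $\log u$ has bounded oscillation on some net. The walk from a vertex of $Z$ hits this net within distance $2$, so optional stopping gives the first claim.

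If $u$ is harmonic and $y\in G\cap Z$, the maximum principle gives a path from $y$ to the net along which $u\ge u(y)$. This proves the second claim. ∎

For an initial segment $\eta$ of $\gamma$, put $M(\eta)=E_G[W\mid\eta]$. Define $\psi_\eta(x)=W(\eta[\partial,x])$ for $x\in\eta$. Extend $\psi_\eta$ to $G$ by requiring that
$$\beta_\eta=\alpha-\nabla\psi_\eta$$
have zero divergence off $\eta$. This is a Dirichlet problem with a unique solution. It is a discrete version of the harmonic extension of winding used in [4].

**Lemma 6.** $|M(\eta)-\psi_\eta(o)|\le1$.

*Proof.* Condition the spanning tree only on containing $\eta$. Then $\gamma$ follows part of $\eta$ and leaves it by an edge $e$. Let $M_e$ be the mean of $W$ given this edge.

We have $W=\psi_\eta(o)+\sum_{e'\in\gamma}\beta_\eta(e')$. The sum has mean zero by Kirchhoff's formula, because $\beta_\eta$ vanishes along $\eta$ and is orthogonal to gradients of functions vanishing on $\eta$. So $\psi_\eta(o)$ is an average of the $M_e$. So is $M(\eta)$, using only edges at the tip. It suffices to show that the $M_e$ differ by at most $1$.

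Let $h(y)$ be the probability of reaching $o$ before $\eta$. The walk conditioned on this event is the network walk with conductances $h(x)h(y)$. It therefore has the same mean winding as its loop erasure. On the strip, let $f(y)$ be the expected index of the lift of $o$ that this walk reaches. Then $M_e$ is the value of $f$ at the free end of $e$, attached to the lift $\eta_0$.

Suppose $M_{e'}-1>M_e$. By optional stopping, a path with $f\le M_e$ leads from the end of $e$ on $\eta_0$ to some $o_k$. Likewise, a path with $f\ge M_{e'}-1$ leads from the end of $e'$ on $\eta_{-1}$ to some $o_j$. These paths are disjoint, and $k<j$. Prefixing pieces of $\eta_0$ and $\eta_{-1}$ gives disjoint paths from $\partial_0$ to $o_k$ and from $\partial_{-1}$ to $o_j$. This is impossible in a strip. ∎

Call $\eta$ *clean with index $w$* if it ends at its first visit to $\Lambda_{30}$, and all its vertices in $\Lambda_{60}$ lie in $[-60,-30]\times[-10,10]$ and have $\psi_\eta=w$.

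**Lemma 7.** *If $\eta$ and $\eta'$ are clean with indices $w$ and $w'$, then*
$$|\psi_\eta(o)-\psi_{\eta'}(o)-(w-w')|\le C\sqrt{K_0},$$
*with an absolute constant $C$.*

*Proof.* Let $Z'=[-45,-20]\times[-10,10]$ and $Z=Z'\cup\partial\Lambda_{20}$. Let $B$ be the associated union of squares and $X$ its grid points. We first bound the energy of $\beta=\beta_\eta$ on $B$.

After contracting $\eta$, the flow $\beta$ is a circulation. Decompose it into positively weighted simple cycles that follow its direction. Closing a cycle along $\eta$ gives a simple closed curve. The sum of $\beta$ along the cycle is the winding number of this curve. Being positive, it equals $1$.

No such cycle lies in $x+\Lambda_2$ for $x\in X$. A closed curve in that box has winding number zero. A path in that box between two vertices of $\eta$ also has $\beta$-sum zero, by cleanliness. Thus every cycle using an edge of $B$ has $\rho_X$-length at least $1$.

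Let $F$ be the total weight of these cycles, and $j(e)$ their total weight on $e$. Then $j\le|\beta|$, with equality on $B$. Hence
$$\|\beta1_B\|_2^2\le\|j\|_2^2\le\sum_ej|\beta|=F,\qquad F\le\sum_ej\rho_X\le\sqrt F\,\|\rho_X\|_2 .$$
It follows that $\|\beta1_B\|_2^2\le\|\rho_X\|_2^2\le CK_0a$. The same bound holds for $\beta_{\eta'}$.

By (10), some net for $Z$ has total $(|\beta_\eta|+|\beta_{\eta'}|)$-length at most $H=C\sqrt{K_0}$. Its part associated with $Z'$ is connected, meets both $\eta$ and $\eta'$, and has $\alpha=0$. Therefore $\psi_\eta-\psi_{\eta'}$ is within $2H$ of $w-w'$ on the whole net. This difference is harmonic in the interior of $\Lambda_{30}$, and the walk from $o$ hits the net inside $\Lambda_{22}$. The lemma follows. ∎

*Proof of Proposition 4.* Let $\eta$ and $\eta'$ be $\gamma$ stopped on first reaching $\Lambda_L$ and $\Lambda_{30}$, respectively. We show that
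$$\operatorname{Var}_G\bigl(M(\eta')\mid\eta\bigr)\ge c.\tag{11}$$
This suffices, since disjoint annuli give orthogonal increments of the martingale $M$.

Fix $\eta$. Let $g$ be the potential of the unit current from $o$ to $\eta$, with $g=0$ on $\eta$. The remainder of $\gamma$ is the loop erasure of the walk conditioned by $h=g/g(o)$.

By Lemma 5, the values of $g$ in $\{20\le\|y\|\le L-10\}$ are comparable. They are also at most $C/a$. Indeed, if $m=g(y)$, then $g\ge m$ on a path from $y$ to $o$, while $g=0$ on $\eta$. Every net for $\{20\le\|y\|\le L\}$ meets both paths. Since $g\wedge m$ has energy at most $m$, (10) gives $m\le C\sqrt{m/a}$.

We now steer the conditioned walk in two stages.

*A straight corridor.* Let $y_0$ be the first visit of the walk to $\Lambda_{L-20}$. Let $Z_1$ be the radial segment from $y_0$ to norm $L-70$, and $U_1$ its $6$-neighbourhood.

Apply Lemma 5 to the probability that simple random walk reaches $\Lambda_{L-60}$ before leaving $U_1$. This function is superharmonic in $U_1$ and equals $1$ at a vertex of every net for $Z_1$. It is therefore at least $c$ at $y_0$. Since the values of $h$ are comparable, the conditioned walk also makes this passage with probability at least $c$.

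Fix such a passage, ending at $y_1$. Let $\lambda$ be $\eta$ followed by the current loop erasure. The vertices of $\lambda$ in $\Lambda_{L-30}$ belong to a terminal segment contained in $U_1$.

*Two spirals.* Let $J$ be an integer to be chosen. Draw two curves $Z_\pm$ from $y_1$. Each first goes radially inward for distance $40$. It then makes $\pm J+O(1)$ inward turns outside $\Lambda_{80}$, with successive turns at least $30$ apart. It ends along the negative axis at $(-20,0)$. This is possible when $L$ is a large enough multiple of $J$.

Let $U_\pm$ be the $6$-neighbourhoods of these curves, and $V_\pm=U_\pm\cup\Lambda_{30}$. Let $g_\pm$ be the potential of the unit current from $o$ to $G\setminus V_\pm$. Since $g_\pm(o)\le g(o)$, the conditioned walk from $y_1$ reaches $o$ inside $V_\pm$ with probability at least $g_\pm(y_1)/g(y_1)$.

To bound this ratio, let $m$ be the maximum of $g_\pm$ on $G\cap\partial\Lambda_{20}$. Then $g_\pm\le m$ outside $\Lambda_{20}$. By (2) and (R2), there is a cutoff $\varphi$, equal to $1$ on $\Lambda_{20}$ and $0$ outside $\Lambda_{22}$, with energy at most $Ca$. Therefore
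$$1=\sum_e\nabla g_\pm\nabla\varphi\le\|\nabla(g_\pm\wedge m)\|_2\,\|\nabla\varphi\|_2\le\sqrt{Cam}.$$
Lemma 5, applied to $Z_\pm\cup\partial\Lambda_{20}$, now gives $g_\pm(y_1)\ge c/a$. Each spiral event thus has conditional probability at least $c$.

On either event, $\eta'$ consists of an initial part of $\lambda$, cut within distance $12$ of $y_1$, followed by a path through $U_\pm$ to $\Lambda_{30}$. The angle about $o^*$ has a continuous branch on each of $U_1$ and $U_\pm$. Hence $\eta'$ is clean with index $W(\lambda)\pm J+O(1)$. By Lemmas 6 and 7,
$$M(\eta')=m_*+W(\lambda)\pm J+O\bigl(1+\sqrt{K_0}\bigr).$$
Here $m_*$ depends only on the host and the scale, and the implied constant is absolute.

Choose $J$, and then $L$, in terms of $K_0$ so that the two ranges of values are at least $2$ apart. The conditional variance given the first stage is then at least $c$. That stage succeeds with probability at least $c$, which proves (11). ∎

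### D. The critical host

It remains to find $c\log R$ regular annuli under the conditioning $\mathcal C_R$. The first part of the argument holds for every $T\le T_c$.

Let $s\in\mathcal S$, put $a=a_s$, and again use units of $s$. Call $s$ *flanked* if both $\{5\le\|y\|\le10\}$ and $\{L+10\le\|y\|\le2L+20\}$ contain active circuits around $o$. Take the innermost circuit in the first annulus and the outermost in the second. Given these circuits and the spins outside the region between them, that region has the Ising law $\mu^+$ with plus boundary conditions.

**Lemma 8.** *There are absolute choices of $K_0,L,K_1$ such that, with $\mu^+$-probability at least $c$, the scale $s$ is regular and an active path joins the two circuits.*

*Proof.* Extend the configuration by plus spins outside the region. Its law dominates $\mu_T$ and satisfies FKG.

Let $A_0$ be the event that all dominoes in $\Lambda_{60}$ have conductance at least $a$. Let $A_1$ be the same event for the other dominoes in $\Lambda_{2L+22}$. Together these events imply (R1) and the required connection. By Proposition 3 and FKG,
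$$\mu^+(A_0\mid A_1)\ge p_0,\qquad\mu^+(A_1)\ge p_1(L)>0,$$
where $p_0>0$ is independent of $L$.

For each centre $x$ in (R2), the conditional mean of $\operatorname{cap}(x,s)$ given the spins outside $x+\Lambda_4$ is at most $b(s)\le Ca$. If $\|x\|\le50$, the event $A_1$ is determined by those spins. By Markov's inequality, we can fix an absolute $K_0$ so that, given $A_1$, the bounds involving $K_0$ fail with probability at most $p_0/2$.

Now fix $L$ by Proposition 4. Finally choose $K_1$ so that the remaining bounds fail with probability at most $p_0p_1/4$. The required event has probability at least $p_0p_1/4$. ∎

Return to lattice units. For large $R$, Proposition 3 allows us to select at least $c\log R$ scales in
$$\mathcal S\cap[R^c,R/(4L+40)]$$
with consecutive ratios at least $4L+40$. Reveal which selected scales are flanked, their two circuits, and all spins outside the regions between these circuits.

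The regions are then independent. The event $\mathcal C_R$ is the intersection of an event determined by the revealed spins with the connection events in the separate regions. The regions therefore remain independent given $\mathcal C_R$, and each is regular with probability at least $c$ by Lemma 8.

Let $N_f$ be the number of flanked selected scales. It is an increasing function of the spins. FKG and a binomial tail bound give, for each fixed $c_1>0$,
$$\mu_T(\text{fewer than }c_2\log R\text{ regular scales}\mid\mathcal C_R)\le\mu_T(N_f<c_1\log R)+CR^{-c_2},\tag{12}$$
where $c_2>0$ depends only on $c_1$.

Now take $T=T_c$. Given any spins outside $\{2s<\|y\|<(4L+40)s\}$, the scale $s$ is flanked with probability at least $c$. By monotonicity it suffices to check this for minus boundary conditions. In the FK representation, with probability at least $c$, both flanks contain open circuits and dual circuits separate them from the boundary [12]. Both open circuits then receive the sign $+$ with probability at least $1/4$.

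These annuli are disjoint for the selected scales. So $N_f$ dominates a binomial variable with mean at least $c\log R$. For small $c_1$, the right side of (12) is at most $CR^{-c}$. Proposition 4 gives (4), and Theorem 1 follows at $T_c$.

### E. The general behavior in terms of $T$

For $T<T_c$, dual FK connections decay exponentially [18]. Except with probability $C_Te^{-c_Ts}$, both flanks at scale $s$ contain open circuits belonging to the infinite FK cluster. These circuits are active.

The selected scales are at least $R^c$, so all of them are flanked except with probability at most $C_T/R$. Inequality (12) and Proposition 4 again give (4). Only the prefactor $C_T$ depends on the temperature. This completes the proof of Theorem 1. ∎

## Discussion and Conclusion

We have proved that LERW on the critical Ising cluster has asymptotically Gaussian winding in typical individual hosts, with variance at least logarithmic in the distance. The table compares this with the numerical findings.

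| Quantity | Simulations [9] | Theorem 1 |
|---|---|---|
| Distribution at $T_c$ | Gaussian fit, pooled over hosts | Central and local limit theorems in a fixed host, with error $O(1/\sqrt{\log R})$ |
| Variance at $T_c$ | $(1.89\pm0.05)\log R$ | At least $c\log R$, in a fixed host and pooled |
| Variance below $T_c$ | Temperature-dependent fitted slope | The same lower bound, with $c$ independent of $T$ |

The Gaussian law here uses each host's own mean and variance, so it does not establish that the pooled histogram is Gaussian. Our walks also run from the centre to the boundary, whereas those of [9] start at the boundary and are measured after a given number of steps. A matching upper bound at $T_c$, the value of the slope, and the exponent $\nu$ remain open.

The proof also limits what the winding test can show. By Proposition 2, the winding becomes Gaussian in any planar host where its variance diverges. A logarithmic variance does not identify SLE either.

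To see this, fix any $\kappa>0$ and take concentric square circuits of radii $\lceil e^{\pi^2k/\kappa}\rceil$, for all large $k$. Join consecutive circuits by single spokes, alternately on the positive and negative horizontal axis, and join the first circuit to $o$. LERW passes above or below the origin on each circuit, independently and with equal probabilities. Its winding is asymptotically Gaussian with variance $(\kappa+o(1))\log R$, yet the path is polygonal and has length $O(R)$. The winding test alone therefore cannot establish that the traces on the critical Ising host are SLE curves.
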